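\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tnm}{{\rm Tr}^n_m}
\newcommand{\T}{{\rm Tr}}

\begin{document}
\title{On the nonlinearity of plateaued functions with the maximal number of bent components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plateaued function $F:\F_2^n\rightarrow\F_2^n$, $n=2m$, with $2^n-2^m$ bent components satisfies
$\N_F\le 2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}$, where $\N_F$ is its nonlinearity (Anbar et al.\ 2020).
Earlier proofs pass through the sum-of-square indicator, that is, the fourth moment of the Walsh transform.
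In this note we read the bound off the trivial solutions of $F(x+y)=F(x)+F(y)$. The only tool is the
orthogonality of characters. Parseval's identity, derivatives and the differential spectrum are not needed.
\end{abstract}

\section{Introduction}

Let $\V_n$ be a vector space of dimension $n\ge 1$ over $\F_2$, with a nondegenerate symmetric bilinear form
$\langle\,,\rangle$. The {\it Walsh transform} of $f:\V_n\rightarrow\F_2$ is given by
\[ \W_f(u)=\sum_{x\in\V_n}(-1)^{f(x)+\langle u,x\rangle}. \]
For an integer $s\equiv n\bmod 2$, we say that $f$ is {\it $s$-plateaued} if all values of $\W_f$ lie in
$\{0,\pm2^{\frac{n+s}{2}}\}$. The $0$-plateaued functions are the {\it bent} functions. At the other extreme,
the zero function is $n$-plateaued.

To a function $F:\V_n\rightarrow\V_n$ and $v\in\V_n$ we attach the Boolean function
$F_v(x)=\langle v,F(x)\rangle$, and we write $\W_F(u,v)=\W_{F_v}(u)$. The functions $F_v$ with $v\neq0$ are
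the {\it components} of $F$. We say that $F$ is {\it plateaued} if each $F_v$ is $s_v$-plateaued for some $s_v$.
This notation is also used for $v=0$, where $s_0=n$. The {\it nonlinearity} of $F$ is
\[ \N_F=2^{n-1}-\frac12\max_{u\in\V_n,\;v\neq0}|\W_F(u,v)|. \]

The largest possible number of bent components was found by Pott, Pasalic, Muratovi\'c-Ribi\'c and Bajri\'c.
We quote their result only as background.
\begin{fact}\cite{ppmb}
For $n=2m$, the number of bent components of a function $F:\V_n\rightarrow\V_n$ does not exceed $2^n-2^m$.
This number is reached by the functions $x^{2^r}\Tnm(x)$ on $\F_{2^n}$, where $\Tnm(x)=x+x^{2^m}$.
\end{fact}
Question 5 of \cite{ppmb} asks how large $\N_F$ can be when $F$ has $2^n-2^m$ bent components.
Anbar, Kalayc\i, Meidl and M\'erai \cite[Theorem 1]{akmm} showed that for plateaued functions the answer is
$2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}$. Their proof starts from two lemmas of \cite{bccl} on the
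sum-of-square indicator $2^{-n}\sum_u\W_f(u)^4$. These give an inequality for the numbers of $s$-plateaued
components, then a bound on the number of bent components, and finally the theorem. The method goes back to
Chabaud and Vaudenay \cite{cv}. It was applied to functions with $2^n-2^m$ bent components already in
\cite{mztz}. Recently Xie, Ouyang and Zhang \cite[Theorem 11]{xoz} used it to obtain
$\N_F\le 2^{n-1}-\frac12\sqrt{2^n(2^m+2)}$ for a class of such functions which need not be plateaued.

In this note we sum cubes instead. The cube of a Walsh coefficient of a plateaued Boolean function is a fixed
multiple of the coefficient itself, so the sum can be evaluated at once. The resulting identity is not new.
It follows from the characterization of plateaued functions by Carlet and Prouff \cite{cp}, and it appears in
essence in Carlet's study of plateaued APN functions \cite{c15}. The link between cubes of Walsh coefficients
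and the equation $f(x+y)=f(x)+f(y)$ is also familiar from linearity testing \cite{bchks}. Our contribution is
the observation that this identity alone gives the theorem of \cite{akmm}.

Section \ref{sec2} contains the complete proof, including that of the identity, and relies on no cited result.
In Section \ref{sec3} we check that the bound is attained for every $m$. In Section \ref{sec4} we compare the
argument with the fourth moment method.

\section{Nonlinearity of plateaued functions with $2^n-2^m$ bent components}
\label{sec2}

In this section all sums run over $\V_n$. We use the orthogonality relation
\begin{equation}\label{orth}
\sum_u(-1)^{\langle u,x\rangle}=\begin{cases}2^n&\text{if }x=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{count}
If $F:\V_n\rightarrow\V_n$ is plateaued and $F(0)=0$, then
\begin{equation}\label{id}
\sum_v2^{s_v}=|\{(x,y)\in\V_n^2\,:\,F(x+y)=F(x)+F(y)\}|.
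\end{equation}
\end{proposition}
\begin{proof}
By definition $\W_F(u,v)^3=2^{n+s_v}\W_F(u,v)$, and by \eqref{orth} we have
$\sum_u\W_F(u,v)=2^n(-1)^{F_v(0)}=2^n$. Hence
\[ 2^{2n}\sum_v2^{s_v}=\sum_{u,v}\W_F(u,v)^3
=\sum_{x,y,z}\;\sum_u(-1)^{\langle u,x+y+z\rangle}\sum_v(-1)^{\langle v,F(x)+F(y)+F(z)\rangle}. \]
By \eqref{orth}, a triple $(x,y,z)$ contributes $2^{2n}$ if $z=x+y$ and $F(z)=F(x)+F(y)$, and it contributes
$0$ otherwise.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{akmm}}]\label{main}
Let $n=2m$. Every plateaued function $F:\V_n\rightarrow\V_n$ with $2^n-2^m$ bent components satisfies
\[ \N_F\le2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}. \]
\end{theorem}
\begin{proof}
Adding a constant to $F$ changes only signs of Walsh coefficients, so let $F(0)=0$. The pairs with $x=0$,
$y=0$ or $x=y$ show that the right side of \eqref{id} is at least $3\cdot2^n-2$. If $s_v\le m$ for all
$v\ne0$, then $v=0$, the bent components and the remaining $2^m-1$ components contribute at most
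\[ 2^n+(2^n-2^m)+(2^m-1)2^m=3\cdot2^n-2^{m+1}<3\cdot2^n-2 \]
to the left side, which is impossible. Thus $s_v>m$ for some $v\neq0$. The values $\W_F(u,v)$, $u\in\V_n$,
sum to $2^n$, so they are not all zero. Since $\frac{n+s_v}{2}$ is an integer,
\[ \max_u|\W_F(u,v)|=2^{\frac{n+s_v}{2}}\ge2^{\lfloor\frac{n+m}{2}\rfloor+1}. \qedhere \]
\end{proof}

\section{Nonlinearity of $x^2\Tnm(x)$}
\label{sec3}

As noted in \cite{akmm}, the Walsh spectra computed in \cite[Theorem 7]{ppmb} show that Theorem \ref{main}
cannot be improved. For completeness we verify this for one function, using a standard fact, see e.g.\
\cite{book}.
\begin{fact}\label{quad}
A Boolean function $f$ on $\V_n$ of degree at most $2$ is $s$-plateaued, where $s\equiv n\bmod2$ is the
dimension of the radical of the bilinear form $f(x+x')+f(x)+f(x')+f(0)$.
\end{fact}

\begin{proposition}
For every $n=2m$, the function $x^2\Tnm(x)$ on $\F_{2^n}$ is plateaued, has $2^n-2^m$ bent components, and has
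nonlinearity $2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}$.
\end{proposition}
\begin{proof}
Fix $\theta$ with $\Tnm(\theta)=1$ and write $x=\sqrt{y}+\theta z$ with $y,z\in\F_{2^m}$. Then
$x^2\Tnm(x)=yz+\theta^2z^3$, and $\theta^2\notin\F_{2^m}$. So in suitable $\F_2$-linear coordinates our
function is $F(y,z)=(yz,z^3)$. Its components are $\T_m(\alpha yz+\beta z^3)$ for nonzero
$(\alpha,\beta)\in\F_{2^m}^2$, where $\T_m$ is the absolute trace of $\F_{2^m}$. They have degree at most $2$,
and their bilinear forms are
\[ \T_m\bigl(\alpha(yz'+y'z)+(\beta^2z^4+\beta z)z'^2\bigr). \]
Let $\alpha\ne0$ and let $(y,z)$ be in the radical. Varying $y'$ with $z'=0$ gives $z=0$, and then varying
$z'$ gives $y=0$. By Fact \ref{quad}, these $2^n-2^m$ components are bent.

For $\alpha=0$ and $\beta\neq0$ the radical is $\F_{2^m}\times\{z:\beta^2z^4+\beta z=0\}$, so its dimension $s$
satisfies $m\le s\le m+2$. These components are not bent, and the integer $\frac{n+s}{2}$ is at most
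$\lfloor\frac{n+m}{2}\rfloor+1$. Hence $\N_F\ge2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}$, and Theorem \ref{main}
gives equality.
\end{proof}

\section{Comparison and remarks}
\label{sec4}

\begin{remark}
The same count applies to any number of bent components. For every plateaued $F$, the trivial solutions in
\eqref{id} give
\[ \sum_{v\neq0}(2^{s_v}-1)\ge2^n-1. \]
So if $F$ has $t$ non-bent components and $k=\max_{v\ne0}s_v$, then $t(2^k-1)\ge2^n-1$. This is the upper bound
on the number of bent components in \cite[Corollary 6]{akmm}.
\end{remark}

\begin{remark}
For quadratic $F$ with $F(0)=0$, the argument becomes the pigeonhole principle. For $x\neq0$, the linear map
$y\mapsto F(x+y)+F(x)+F(y)$ vanishes at $y=x$, so its image is orthogonal to some $v\ne0$. Then $x$ lies in the
radical of $F_v$. Under the hypothesis of Theorem \ref{main}, the radicals of the $2^m-1$ non-bent components
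therefore cover $\V_{2m}$, and one of them has more than $2^m$ elements. For quadratic APN functions the
covering by radicals is a vector space partition, which is studied in \cite{bgkv}. Identity \eqref{id} shows
that the count remains valid for all plateaued functions, although there may be no bilinear forms behind it.
\end{remark}

\begin{remark}
The fourth moment proof is related to ours as follows. Even without its intermediate statements, it has to
reduce $\sum_u\W_F(u,v)^4$ to $\sum_u\W_F(u,v)^2$, evaluate the latter by Parseval's identity, and estimate the
number of triples $(a,x,y)$ with
\[ F(a)+F(a+x)+F(a+y)+F(a+x+y)=0. \]
For plateaued $F$, every $a$ gives the same number of solutions \cite{c15}. This can be seen by applying
\eqref{id} to $F(a+x)+F(a)$. The sum over $a$ is thus redundant, and dropping it removes the need for
Parseval's identity as well. On the other hand, fourth powers are nonnegative, so that method also gives a
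weaker bound for functions which are not plateaued, as in \cite{xoz}. The proof in Section \ref{sec2} does not.
\end{remark}

Non-plateaued functions with $2^n-2^m$ bent components whose nonlinearity equals the bound of Theorem
\ref{main} are given in \cite{xo}. The following question, raised there and recorded as open in \cite{xoz},
is not settled here. \\[.3em]
{\it Question:} Does Theorem \ref{main} remain true if $F$ is not assumed to be plateaued?

\begin{thebibliography}{99}

\bibitem{akmm} N. Anbar, T. Kalayc\i, W. Meidl, L. M\'erai, On functions with the maximal number of bent
components. arXiv:2010.03801 (2020).

\bibitem{bchks} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, M. Sudan, Linearity testing in
characteristic two. IEEE Trans. Inform. Theory 42 (1996), 1781--1795.

\bibitem{bgkv} S.H. B\'en\'eteau, N. Goluboff, L. K\"olsch, D. Vaghasiya, On the Walsh spectra of quadratic APN
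functions. arXiv:2510.12008 (2025).

\bibitem{bccl} T. Berger, A. Canteaut, P. Charpin, Y. Laigle-Chapuy, On almost perfect nonlinear functions over
$\F_2^n$. IEEE Trans. Inform. Theory 52 (2006), 4160--4170.

\bibitem{c15} C. Carlet, Boolean and vectorial plateaued functions and APN functions. IEEE Trans. Inform.
Theory 61 (2015), 6272--6289.

\bibitem{book} C. Carlet, Boolean Functions for Cryptography and Coding Theory. Cambridge University Press, 2021.

\bibitem{cp} C. Carlet, E. Prouff, On plateaued functions and their constructions. In: Fast Software Encryption
2003, Lecture Notes in Comput. Sci. 2887, Springer, 54--73.

\bibitem{cv} F. Chabaud, S. Vaudenay, Links between differential and linear cryptanalysis. In: EUROCRYPT '94,
Lecture Notes in Comput. Sci. 950, Springer, 356--365.

\bibitem{mztz} S. Mesnager, F. Zhang, C. Tang, Y. Zhou, Further study on the maximum number of bent components
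of vectorial functions. Des. Codes Cryptogr. 87 (2019), 2597--2610.

\bibitem{ppmb} A. Pott, E. Pasalic, A. Muratovi\'c-Ribi\'c, S. Bajri\'c, On the maximum number of bent
components of vectorial functions. IEEE Trans. Inform. Theory 64 (2018), 403--411.

\bibitem{xo} X. Xie, Y. Ouyang, On vectorial functions with maximal number of bent components.
arXiv:2301.02843 (2023).

\bibitem{xoz} X. Xie, Y. Ouyang, S. Zhang, On quadratic binomial vectorial functions with maximal bent
components. arXiv:2604.08311 (2026).

\end{thebibliography}

\end{document}
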